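\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\HA}{\mathsf{HA}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\iGL}{\mathsf{iGL}}
\newcommand{\CGL}{\mathsf{CGL}}
\newcommand{\DGL}{\mathsf{DGL}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Once}{\mathsf{Once}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\Vis}{\mathsf{Vis}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\slow}{\triangle}
\newcommand{\bd}{{\boxdot}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}

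\begin{document}

\title{Arithmetical Completeness for Constructive G\"odel-L\"ob Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Solovay's theorem for the constructive G\"odel-L\"ob logic iGL: it is the provability logic of Heyting arithmetic extended by a single true sentence, under the ordinary provability predicate. Hence iGL consists of exactly the principles of provability shared by all recursively enumerable extensions of Heyting arithmetic. More generally, every recursively enumerable modal theory over iGL is the exact modal theory of a sequence of sentences in a finite extension of Heyting arithmetic. We also determine which modal theories arise from $\Sigma_1$-sound theories, from theories with the existence property, and from true theories. Finally, we build a G\"odel-L\"ob category of programs whose inhabited types are precisely those of the dual-context calculus for GL.
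\end{abstract}

\maketitle

\section*{Introduction}

The G\"odel-L\"ob axiom $\Box(\Box A \to A) \to \Box A$ has been studied over intuitionistic logic for almost fifty years. The resulting logic $\iGL$ has a Kripke semantics \cite{Urs79} and cut-free sequent calculi \cite{GI21}, and a strengthening of it underlies guarded recursion \cite{Nak00, Lit14}. Kavvos \cite{Kav20} has given its $(\land\to\Box)$ fragment $\CGL$ a Curry-Howard-Lambek correspondence, which consists of a dual-context $\lambda$-calculus $\DGL$ and a class of models called \emph{G\"odel-L\"ob categories}.

This logic is commonly described as a constructive logic of provability. In the classical case the name is justified by Solovay's theorem \cite{Sol76}: the theorems of $\mathsf{GL}$ are exactly the schemes that Peano arithmetic $\PA$ proves about its own provability predicate. The constructive case has lacked such a justification. As far as we know, it has been open whether $\iGL$ is the provability logic of any theory, and even whether some further principle holds of provability in \emph{every} extension of Heyting arithmetic $\HA$. There is a matching gap on the side of proofs. The examples of G\"odel-L\"ob categories in \cite{Kav20} come from guarded recursion, so they validate $A \to \Box A$, and Kavvos asks whether there are interesting ones that do not arise in this way.

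We answer these questions with the following results.
\begin{enumerate}
\item There is a true sentence $\psi$ such that the provability logic of $\HA + \psi$ is exactly $\iGL$. The same holds of $\HA$ itself under a different enumeration of its axioms (Theorem \ref{thm:complete}).
\item Every recursively enumerable (r.e.) modal theory $\Gamma$ over $\iGL$ is arithmetical: there are a sentence $\varphi$ and an interpretation $*$ such that $\HA + \varphi$ proves $A^*$ if and only if $A \in \Gamma$ (Theorem \ref{thm:rep}). We give necessary and sufficient conditions for $\Gamma$ to be represented in a theory that is $\Sigma_1$-sound, has the existence property, or is true (Theorem \ref{thm:sound}).
\item There is a G\"odel-L\"ob category in which $\Box$ is quotation, the G\"odel-L\"ob axiom is Kleene's second recursion theorem, and the inhabited types are exactly those inhabited in $\DGL$ (Theorem \ref{thm:cat}).
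\end{enumerate}

\subsection*{A road map}

We fix the modal and arithmetical systems in \S\ref{sec:logics}. In \S\ref{sec:translation} we set up a translation of $\HA$ into $\PA$. The main construction is in \S\ref{sec:solovay}, and the completeness theorems follow in \S\ref{sec:complete}. We turn to categories in \S\ref{sec:cats}.

\subsection*{The case of Heyting arithmetic}

The obvious candidate, $\HA$ with its usual axioms, knows too much about itself. It proves that it has the same $\Sigma_1$ theorems as $\PA$. Boxed formul\ae{} become $\Sigma_1$ sentences, so $\HA$ validates
\begin{equation}\label{eq:peirce}
  \Box\big((\Box A \to \Box B) \to \Box A\big) \to \Box\Box A \tag{$\star$}
\end{equation}
which is not a theorem of $\iGL$ (Example \ref{exa:peirce}). The same objection applies to any theory that provably lies between $\HA$ and $\PA$.

One can leave that interval by reading intuitionistic implication as `true and provable' classical implication. But the theories that have been obtained in this way prove their own completeness, $A \to \Box A$. In their Kripke models every modal step is also a step in the intuitionistic order, whereas $\iGL$ needs the two relations to be independent.

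Our solution is a Solovay function that moves along both relations and \emph{counts its modal moves}. We read implication as `true, and provable from the assumption that the count will not increase.' This $\Pi_1$ assumption hides the modal successors of a world from implication, but not from $\Box$. A single axiom then suffices to make the construction visible inside $\HA$.

\subsection*{Related work on provability logic}

The provability logic of $\HA$ under its usual axioms is a different problem from ours. Its $\Sigma_1$ version was solved by Ardeshir and Mojtahedi \cite{AM18}, and Mojtahedi \cite{Moj22} has given an axiomatization of the full logic, which properly extends $\iGL$.

The closest work is that of Visser and Zoethout \cite{VZ19}, who prove arithmetical completeness for $\iGL$ together with $A \to \Box A$. We owe to them the idea of driving a Solovay function with a fast and a slow provability predicate that are related by an absorption law. Slow provability originates in \cite{FRW13}. The version we use, and the proof of its absorption law, are adapted from Visser \cite{Vis21}. Our translation is a parametrized form of the one in \cite{Vis82}. The new ingredients are the counter, its use as a side condition in the translation, and the axiom $\varphi$.

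Theorems \ref{thm:rep} and \ref{thm:sound} are constructive counterparts of Shavrukov's embedding theorems for Boolean diagonalizable algebras \cite{Sha93, Zam94}. De Jongh and Visser \cite{JV96} embed prime r.e.\ Heyting algebras, without a modality, into an extension of $\HA$. The device of a process that starts only in nonstandard models, and then does so in order to defeat a proof, is familiar from this literature and from \cite{Woo11}.

\subsection*{Related work on categorical models}

The reading of the G\"odel-L\"ob axiom as the second recursion theorem is developed in \cite{Kav17}. Ramesh \cite{Ram23} derives categorical forms of L\"ob's theorem from arithmetical self-reference, and Ikeda \cite{Ike26} develops that approach further. Our category is in the same spirit. What we add is a model that inhabits nothing beyond $\CGL$.

\section{The logic and its interpretations}\label{sec:logics}

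\subsection{Axioms}

Modal formul\ae{} are given by
\[
  A, B ::= p_i \mid \top \mid \bot \mid A \land B \mid A \lor B \mid A \to B \mid \Box A
\]
A \emph{modal theory} is a set $\Gamma$ of formul\ae{} that is closed under modus ponens and necessitation, and contains all instances of the intuitionistic propositional axioms and of
\[
  (\mathsf{K})\ \ \Box(A \to B) \to \Box A \to \Box B
  \qquad\qquad
  (\mathsf{GL})\ \ \Box(\Box A \to A) \to \Box A
\]
We do not ask for closure under substitution. Thus modal theories present arbitrary countable Heyting algebras with a G\"odel-L\"ob operator. The least modal theory is $\iGL$. It contains $\Box A \to \Box\Box A$ \cite[\S 1]{Kav20}.

A \emph{filter} over $\Gamma$ is a superset of $\Gamma$ closed under modus ponens. It is \emph{prime} if it omits $\bot$ and contains a disjunct of each of its disjunctions. We use the prime filter theorem: a filter that contains no finite disjunction of members of a set $\Delta$ extends to a prime filter disjoint from $\Delta$. The empty disjunction is $\bot$.

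\subsection{Finite models}

\begin{defi}
A \emph{model} $M$ is a finite nonempty poset $(W, \le)$ with a transitive irreflexive relation $R$, such that $x \le x' \mathrel{R} y' \le y$ implies $x \mathrel{R} y$, and an assignment of upward closed sets to atoms, all but finitely many of them empty.
\end{defi}

Forcing $M, x \Vdash A$ is intuitionistic forcing along $\le$, where $x \Vdash \Box A$ just if $y \Vdash A$ whenever $x \mathrel{R} y$. It persists along $\le$, and every model validates $\iGL$. Note that ${<} \cup R$ is a strict partial order. We need the following form of the well-known finite model property.

\begin{lem}\label{lem:fmp}
Let $\Gamma$ be a modal theory, let $\Phi$ be a finite set closed under subformul\ae{}, and let $A \in \Phi \setminus \Gamma$. There is a model with at most $2^{|\Phi|}$ worlds in which $\Gamma \cap \Phi$ holds everywhere, $A$ fails somewhere, and atoms outside $\Phi$ hold nowhere.
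\end{lem}

\begin{proof}
The worlds are the sets $P \cap \Phi$ for prime filters $P$ over $\Gamma$, ordered by inclusion. An atom holds at the worlds that contain it. Let $x \mathrel{R} y$ if $C, \Box C \in y$ for all $\Box C \in x$, and $y \setminus x$ contains a boxed formula. This is a model. It suffices to show that $x \Vdash B$ iff $B \in x$, by induction on $B \in \Phi$. The propositional cases are standard, and $\Box B \in x$ clearly gives $x \Vdash \Box B$.

Suppose $\Box B \notin x = P \cap \Phi$, and let $D$ be the conjunction of $C \land \Box C$ over all $\Box C \in x$. Then $\Box D \in P$. If $D \to (\Box B \to B)$ were in $\Gamma$, then necessitation, $(\mathsf K)$ and $(\mathsf{GL})$ would put $\Box D \to \Box B$ in $\Gamma$, and so $\Box B$ in $P$. Hence some prime filter $Q$ contains $D$ and $\Box B$ but not $B$, and $x \mathrel{R} (Q \cap \Phi)$.
\end{proof}

\begin{exa}\label{exa:peirce}
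Take worlds $w, x, y, a, b$, with $x < y$ as the only strict inequality. Let $R$ relate $w$ to all other worlds, $x$ to $a$ and $b$, and $y$ to $a$. Let $p$ hold only at $a$, and $q$ nowhere. Then $(\Box p \to \Box q) \to \Box p$ holds at $x, y, a, b$, but $\Box p$ fails at $x$. So \eqref{eq:peirce} fails at $w$.
\end{exa}

\subsection{Arithmetical theories}

The language of $\HA$ and $\PA$ has symbols for all primitive recursive functions, so we treat primitive recursive relations as atomic. A \emph{$\Sigma_1$ formula} is one built from atomic formul\ae{} by $\land$, $\lor$ and $\exists$. We code modal formul\ae{} bijectively by numbers. Forcing is then primitive recursive, and $\HA$ proves its defining clauses and its persistence.

A \emph{theory} $T$ is given by a $\Sigma_1$ formula $\alpha(x)$, its \emph{presentation}. It consists of $\HA$ together with the sentences whose codes satisfy $\alpha$ in $\mathbb N$. The $\Sigma_1$ formula $\Box_T\, x$ says that $x$ has a derivation in $\HA$ from sentences that come with witnesses for $\alpha$. The theory $\HA + \varphi$ always has the presentation `$x$ is the code of $\varphi$.' We write $\Box_\PA$ for ordinary provability in $\PA$, and $\Box_n$ for provability in its fragment $\mathsf{I}\Sigma_{n+1}$. In a formula such as $\Box_T \chi$ the free variables of $\chi$ remain free, and their numerals are substituted into the code of $\chi$.

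We rely on four standard facts.
\begin{description}
\item[(A1)] These provability predicates satisfy necessitation. Provably in $\HA$, they satisfy $(\mathsf K)$, $(\mathsf{GL})$, and \emph{$\Sigma_1$-completeness}: $S \to \Box S$ for $\Sigma_1$ formul\ae{} $S$. Free variables are allowed \cite{Boo93, Vis82}.
\item[(A2)] If $S$ and $S'$ are $\Sigma_1$ formul\ae{} and $\PA \vdash S \to S'$, then $\HA \vdash S \to S'$ \cite{Fri78}.
\item[(A3)] For every $n$ and every sentence $\chi$ we have $\PA \vdash \Box_n \chi \to \chi$ \cite{Bek05}.
\item[(A4)] For every consistent set of sentences extending $\HA$ there is a Kripke model that forces exactly its consequences. Adding a new root with domain $\mathbb N$ below a Kripke model of $\HA$ yields a Kripke model of $\HA$ \cite{Smo73}.
\end{description}
We say that a statement about provability holds \emph{verifiably} if $\PA$ proves its formalization, with the quantifiers over formul\ae{} and proofs inside the theory. Facts (A1)--(A3) are proved by explicit primitive recursive constructions of proofs, and it is well known that they hold verifiably.

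\begin{defi}
A \emph{realization} $*$ assigns an arithmetical sentence $p^*$ to each atom $p$. Given a theory $T$, it extends to a map $A \mapsto A^*_T$ that commutes with the connectives and sends $\Box A$ to $\Box_T A^*_T$. We let
\[
  \Th(T, *) \defeq \{ A \mid T \vdash A^*_T \}
  \qquad\qquad
  \PL(T) \defeq \bigcap\nolimits_{*} \Th(T, *)
\]
and call $\PL(T)$ the \emph{provability logic} of $T$.
\end{defi}

By (A1), each $\Th(T, *)$ is a modal theory. In particular $\iGL \subseteq \PL(T)$.

\section{From constructive to classical arithmetic}\label{sec:translation}

A world with no $R$-successors forces $\Box\bot$, yet it may have many worlds above it in the order $\le$. To reach those we need a notion of provability that can remain consistent when ordinary provability does not.

\subsection{Slow provability}

Write $e{\downarrow}$ for the $\Sigma_1$ sentence saying that Turing machine $e$ halts on empty input. Call $n$ \emph{small} if every machine $e$ for which $e{\downarrow}$ has a $\PA$-proof with code below $n$ does halt. Let $\slow\chi$ be the $\Sigma_1$ formula asserting that there are $n$, $b$ and $p$ such that $p$ is an $\mathsf{I}\Sigma_{n+1}$-proof of $\chi$, and each of those machines halts within $b$ steps. Over $\PA$ it is equivalent to `$\Box_n \chi$ for some small $n$.'

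\begin{lem}[after Visser]\label{lem:slow}
The following hold verifiably.
\begin{enumerate}
\item If $\PA \vdash \chi$ then $\PA \vdash \slow\chi$.
\item $\PA \vdash \slow(\chi \to \chi') \to \slow\chi \to \slow\chi'$.
\item $\PA \vdash S \to \slow S$ for $\Sigma_1$ formul\ae{} $S$. In particular, $\PA \vdash \slow\chi \to \slow\slow\chi$.
\item (Absorption) If $\chi$ is a sentence and $\PA \vdash \slow\chi$, then $\PA \vdash \chi$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), the universal closure of $\chi$ is provable in some $\mathsf{I}\Sigma_{n+1}$. Moreover, $\PA$ proves that this $n$ is small: it can list the proofs below $n$, and it proves the conclusion of each. For (2), take the larger of two small numbers. For (3), use (A1) and the fact that $0$ is small.

For (4), the recursion theorem gives a machine $e$ with
\[
  \PA \vdash e{\downarrow} \leftrightarrow \exists n\, \big(\Box_n \chi \land \text{no $q < n$ is a $\PA$-proof of $e{\downarrow}$}\big)
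\]
Reason in $\PA$. By assumption $\Box_n\chi$ holds for some small $n$. If no $q < n$ proves $e{\downarrow}$, then $e$ halts by the equivalence. Otherwise $e$ halts because $n$ is small. We have thus given a $\PA$-proof of $e{\downarrow}$; let $q$ be its code. As $\PA$ recognizes $q$ as such a proof, the equivalence yields $\PA \vdash \exists n \le q\ \Box_n\chi$. Hence $\PA \vdash \Box_q \chi$, and $\PA \vdash \chi$ by (A3).

These arguments use only explicit constructions of proofs, (A1) and (A3), so they can be carried out in $\PA$.
\end{proof}

\subsection{A translation with a side condition}

Reserve a variable $k$, and fix a formula $\theta(k)$. We define
\[
  \bd\chi \defeq \chi \land \slow(\theta(k) \to \chi)
\]
By Lemma \ref{lem:slow}(1)--(3), the operator $\bd$ satisfies necessitation and the axioms of $\mathsf{S4}$ over $\PA$. Call $\chi$ \emph{stable} if $\PA \vdash \chi \to \bd\chi$. We then have the rule
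\begin{equation}\label{eq:stable}
  \text{if $\chi$ is stable and } \PA \vdash \chi \to \chi', \text{ then } \PA \vdash \chi \to \bd\chi'. \tag{$\dagger$}
\end{equation}
The stable formul\ae{} include $\bot$, $\theta(k)$, all $\Sigma_1$ formul\ae{}, and all formul\ae{} $\bd\chi$. They are closed under $\land$, $\lor$ and $\exists$.

For $\chi$ not containing $k$, define $\chi^\bd$ as follows. The translation fixes atomic formul\ae{} and $\bot$, commutes with $\land$, $\lor$ and $\exists$, and has
\[
  (\chi \to \chi')^\bd \defeq \bd(\chi^\bd \to \chi'^{\,\bd})
  \qquad\qquad
  (\forall x\, \chi)^\bd \defeq \bd\, \forall x\, \chi^\bd
\]
Every $\chi^\bd$ is stable, and $\Sigma_1$ formul\ae{} are left unchanged.

\begin{lem}[Soundness of the translation]\label{lem:trans}
Verifiably, if $\chi$ is derivable in $\HA$ from $\chi_1, \dots, \chi_n$, then $\PA \vdash \chi_1^\bd \land \dots \land \chi_n^\bd \to \chi^\bd$.
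\end{lem}

\begin{proof}
The formula $x = t$ is stable. So induction on $\chi$ and \eqref{eq:stable} give $\PA \vdash x = t \to (\chi^\bd \leftrightarrow (\chi[t/x])^\bd)$. The translation therefore commutes with substitution up to provable equivalence.

We proceed by induction on a natural deduction. The rules for $\bot$, $\land$, $\lor$ and $\exists$ are preserved. The eliminations for $\to$ and $\forall$ use $\bd\chi \to \chi$. Their introductions use \eqref{eq:stable}, since the translated assumptions are stable. Apart from induction, the axioms of arithmetic and equality may be taken to be implications between $\Sigma_1$ formul\ae{} or $\bot$, so their translations follow by necessitation. As for induction, the translations of $\chi[0/x]$ and $\forall x\,(\chi \to \chi[x+1/x])$ imply $\forall x\, \chi^\bd$ by induction in $\PA$, and hence imply $\bd\,\forall x\, \chi^\bd$ by \eqref{eq:stable}.

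This is a primitive recursive transformation of proofs. It can be verified in $\PA$ because Lemma \ref{lem:slow} can.
\end{proof}

\section{Jumps, climbs, and limits}\label{sec:solovay}

Throughout this section $\Gamma$ is an r.e.\ modal theory, with a primitive recursive enumeration $\gamma_0, \gamma_1, \dots$

Given $t$ and $A$, let $\Phi$ be the set of subformul\ae{} of $A, \gamma_0, \dots, \gamma_t$. The \emph{search for $(t, A)$} runs through the models with at most $2^{|\Phi|}$ worlds in which atoms outside $\Phi$ hold nowhere. It returns the first pair $(M, x)$, if there is one, such that $\gamma_0, \dots, \gamma_t$ hold everywhere in $M$ and $M, x \nVdash A$. This search is primitive recursive. By Lemma \ref{lem:fmp} it succeeds whenever $A \notin \Gamma$.

\subsection{The function}

We define a primitive recursive function $h$. Its values are either \emph{idle}, or \emph{active} triples $(M, x, k)$ that consist of a model, one of its worlds, and a \emph{counter}. As in Solovay's proof, the diagonal lemma lets the definition refer to the formul\ae{}
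\begin{align*}
  \Lim(M, x, k) &\leftrightarrow \exists t\, \forall s \ge t\ \ h(s) = (M, x, k) \\
  \Good(A) &\defeq \forall M, x, k\, \big(\Lim(M, x, k) \to M, x \Vdash A\big)
\end{align*}
The value $h(0)$ is idle. There are three kinds of move from $h(t)$ to $h(t+1)$.
\begin{description}
\item[Start] If $h(t)$ is idle, $t$ is a $\PA$-proof of $\Good(A)$ for some $A$, and the search for $(t, A)$ returns $(M, x)$, move to $(M, x, 0)$.
\item[Jump] If $h(t) = (M, x, k)$, $x \mathrel{R} y$, and $\lnot\Lim(M, y, k+1)$ has a $\PA$-proof below $t$, move to $(M, y, k+1)$.
\item[Climb] If $h(t) = (M, x, k)$, $x < y$, and $\slow\lnot\Lim(M, y, k)$ has witnesses below $t$, move to $(M, y, k)$.
\end{description}
If several moves are available we take the one with the least target. If there is none then $h(t+1) = h(t)$.

By induction on $t$, $\HA$ proves that if $s \le t$ and $h(s) = (M, x, k)$, then $h(t) = (M, y, l)$ for some $y$ and $l$ such that
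\begin{equation}\label{eq:mono}
  (l = k \text{ and } x \le y) \quad\text{or}\quad (l > k \text{ and } x \mathrel{R} y). \tag{$\ddagger$}
\end{equation}
We will use the following formul\ae{}, of which the first three are $\Sigma_1$.
\begin{align*}
  \sigma &\defeq \exists t\ \big(h(t) \text{ is active}\big) \\
  J(k) &\defeq \exists t\ \big(h(t) \text{ is active with counter greater than } k\big) \\
  \Once(A) &\defeq \exists t, M, x, j\ \big(h(t) = (M, x, j) \land M, x \Vdash A\big) \\
  \Fin(A) &\defeq \exists t, M, x, j\ \big(h(t) = (M, x, j) \land M, x \Vdash A \land \lnot J(j)\big)
\end{align*}
Thus $\Fin(A)$ says that $A$ is forced at some time after which there are no jumps.

\subsection{The limit}

Jumps and climbs ascend the finite strict order ${<} \cup R$. So $\PA$ proves that if $\sigma$ holds then exactly one triple satisfies $\Lim$.

\begin{lem}\label{lem:limit}
$\PA$ proves that if $\Lim(M, x, k)$, then
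\begin{enumerate}
\item $\lnot J(k)$, and for all $A$ we have $\Fin(A) \leftrightarrow M, x \Vdash A$;
\item $\lnot\Box_\PA \lnot\Lim(M, y, k+1)$ whenever $x \mathrel{R} y$;
\item $\lnot\slow\lnot\Lim(M, y, k)$ whenever $x < y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from \eqref{eq:mono} and persistence. If (2) or (3) failed, a move away from $(M, x, k)$ would be available at all sufficiently late times.
\end{proof}

In the classical construction, the move that leads to a world supplies a proof that the function will make another modal move. Here it only supplies a proof that the function will either jump or climb. Absorption removes the second alternative.

\begin{lem}[Provable jumps]\label{lem:jump}
$\PA$ proves that if $h$ takes a value with counter $k$, then $\Box_\PA J(k)$.
\end{lem}

\begin{proof}
Let $\Vis(M, y, k)$ say that $(M, y, k)$ is a value of $h$, and let $\First(M, x, k)$ say that $(M, x, k)$ is the first value with counter $k$. Let $d(y)$ be the number of worlds of $M$ strictly above $y$ in the order $\le$, and put
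\[
  S(M, k, j) \defeq J(k) \lor \exists y\, \big(\Vis(M, y, k) \land d(y) < j\big)
\]
All three formul\ae{} are $\Sigma_1$. We claim that $\PA$ proves
\begin{align}
  \Vis(M, y, k) \land \lnot\Lim(M, y, k) &\to S(M, k, d(y)) \label{eq:a} \\
  \First(M, x, k) \land j < d(x) \land S(M, k, j+1) &\to \slow S(M, k, j) \label{eq:b}
\end{align}
For \eqref{eq:a}, a value that is not the limit is left either by a jump or by a climb.

For \eqref{eq:b}, if $S(M, k, j)$ holds we use Lemma \ref{lem:slow}(3). Otherwise $\Vis(M, y, k)$ holds for some $y$ with $d(y) = j$. Then $y \ne x$, so this value was entered by a climb, and hence $\slow\lnot\Lim(M, y, k)$. We also have $\slow(\Vis(M, y, k) \land d(y) = j)$ by Lemma \ref{lem:slow}(3). By Lemma \ref{lem:slow}(1) we may use \eqref{eq:a} under $\slow$, which gives $\slow S(M, k, j)$.

Now reason in $\PA$, and suppose $\First(M, x, k)$. Then $\Box_\PA \lnot\Lim(M, x, k)$. If this value was entered by a jump, that is the condition for the move. If it was entered by the start, then $\Box_\PA \Good(A)$ for some $A$ with $M, x \nVdash A$, and the latter fact is provable by $\Sigma_1$-completeness.

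Both $\First(M, x, k)$ and $\Vis(M, x, k)$ are also provable by $\Sigma_1$-completeness. So \eqref{eq:a} gives $\Box_\PA S(M, k, d(x))$. For each $j < d(x)$, \eqref{eq:b} and absorption give
\[
  \Box_\PA S(M, k, j+1) \ \Longrightarrow\ \Box_\PA \slow S(M, k, j) \ \Longrightarrow\ \Box_\PA S(M, k, j)
\]
By downward induction we reach $\Box_\PA S(M, k, 0)$, and hence $\Box_\PA J(k)$.
\end{proof}

\begin{cor}\label{cor:idle}
The sentence $\sigma$ is false.
\end{cor}

\begin{proof}
Since $\PA$ is sound, Lemma \ref{lem:jump} shows that every counter attained by $h$ is later exceeded. But $h$ is eventually constant, so it attains none.
\end{proof}

\subsection{The axiom}

We can now define the theory we are after. It is $T \defeq \HA + \varphi$, where
\[
  \varphi \defeq \Fin(\top) \land \forall A\, \forall B\, \Big( \big(\Fin(A) \to \Fin(B)\big) \to \Fin(A \to B) \Big)
\]
Note that $T \vdash \sigma$. We first show that $T$ does not prove too much.

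\begin{prop}\label{prop:upper}
Verifiably, if $T \vdash \Fin(A)$ then $\PA \vdash \Good(A)$.
\end{prop}

\begin{proof}
We use the translation of \S\ref{sec:translation} with $\theta(k) \defeq \lnot J(k)$. Let $E$ be the formula `$h$ takes a value with counter $k$, and $\lnot J(k)$.' It is stable, and over $\PA$ it is equivalent to $\exists M, x\ \Lim(M, x, k)$. We show that
\begin{align}
  \PA &\vdash E \to \big(\Fin(A)^\bd \leftrightarrow \Fin(A)\big) \label{eq:c} \\
  \PA &\vdash E \to \varphi^\bd \label{eq:d}
\end{align}
where $A$ and $k$ are free variables.

The formula $\Fin(A)^\bd$ differs from $\Fin(A)$ only in having $\bd\lnot J(j)$ in place of $\lnot J(j)$, so it implies $\Fin(A)$. Conversely, assume $E$. If $j$ is a counter attained by $h$ and $\lnot J(j)$, then $j = k$. So $\bd\lnot J(j)$ holds by the stability of $\theta(k)$. This proves \eqref{eq:c}.

As $E$ implies $\Fin(\top)$, it implies the first conjunct of $\varphi^\bd$. The second conjunct is
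\[
  \bd\,\forall A\ \bd\,\forall B\ \bd\Big( \bd\big(\Fin(A)^\bd \to \Fin(B)^\bd\big) \to \Fin(A \to B)^\bd \Big)
\]
Since $E$ is stable, rule \eqref{eq:stable} lets us ignore the three outer occurrences of $\bd$, and use \eqref{eq:c} under the inner one. It thus suffices to prove in $\PA$ that
\[
  E \land \bd\big(\Fin(A) \to \Fin(B)\big) \to \Fin(A \to B)
\]
Assume the antecedent, and let $\Lim(M, x, k)$. If the conclusion fails, then by Lemma \ref{lem:limit}(1) there is a $y \ge x$ that forces $A$ but not $B$. We cannot have $y = x$, for then $\Fin(A) \to \Fin(B)$ would be false. So $x < y$. The facts $y \Vdash A$ and $y \nVdash B$, as well as Lemma \ref{lem:limit}(1), are available under $\slow$. They give
\[
  \slow\big(\Lim(M, y, k) \to \lnot J(k) \land \Fin(A) \land \lnot\Fin(B)\big)
\]
But our assumption includes $\slow(\lnot J(k) \to \Fin(A) \to \Fin(B))$. Hence $\slow\lnot\Lim(M, y, k)$, contrary to Lemma \ref{lem:limit}(3). This proves \eqref{eq:d}.

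Finally, suppose $T \vdash \Fin(A)$. By Lemma \ref{lem:trans}, $\PA \vdash \varphi^\bd \to \Fin(A)^\bd$. Then $\PA \vdash E \to \Fin(A)$ by \eqref{eq:c} and \eqref{eq:d}, and $\PA \vdash \Good(A)$ by Lemma \ref{lem:limit}(1). This last paragraph only combines Lemma \ref{lem:trans} with fixed theorems of $\PA$, so it can be verified in $\PA$.
\end{proof}

Next, we show that $T$ proves enough.

\begin{lem}\label{lem:lower} \hfill
\begin{enumerate}
\item If $A \in \Gamma$, then $\HA$ proves that $A$ holds everywhere in any model that occurs in a value of $h$. Hence $T \vdash \Fin(A)$.
\item $T$ proves that $\Fin$ commutes with $\top$, $\bot$, $\land$, $\lor$ and $\to$.
\item If $(A \to \Box A) \in \Gamma$, then $T \vdash \Fin(A) \leftrightarrow \Once(A)$.
\item $T \vdash \Fin(\Box A) \leftrightarrow \Box_T \Fin(A)$ for every $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A = \gamma_n$. By Corollary \ref{cor:idle} the value $h(n)$ is idle, and $\HA$ proves this by computation. So $\HA$ proves that a start can only use a search for $(t, B)$ with $t \ge n$, and such a search returns a model of $\gamma_n$. Thus $\Fin(\top)$ implies $\Fin(A)$.

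(2) The case of $\top$ is part of $\varphi$, and those of $\bot$ and $\lor$ are immediate. For $\land$, suppose $\Fin(A)$ and $\Fin(B)$ are witnessed at two times. No jump follows the earlier time, so by \eqref{eq:mono} and persistence both formul\ae{} are forced at the later one. The converse is clear. It follows that $\Fin(A \to B)$ and $\Fin(A)$ imply $\Fin(B)$. The other direction for $\to$ is part of $\varphi$.

(3) One direction is trivial. For the other, reason in $T$, and let $\Once(A)$ be witnessed at time $s$ and $\Fin(\top)$ at time $t$. By (1), $A$ persists along $R$ as well as along $\le$. So by \eqref{eq:mono} the time $\max(s, t)$ witnesses $\Fin(A)$.

(4) As $\Box A \to \Box\Box A$ is in $\Gamma$, we may replace $\Fin(\Box A)$ with $\Once(\Box A)$ by (3). Since $T \vdash \sigma$, it suffices to prove in $\HA$ that
\[
  \Once(\Box A) \to \Box_T \Fin(A)
  \qquad\text{and}\qquad
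  \sigma \land \Box_T \Fin(A) \to \Once(\Box A)
\]
Both are implications between $\Sigma_1$ sentences, so by (A2) we may prove them in $\PA$.

For the first, observe that
\[
  \HA \vdash h(s) = (M, x, k) \land (M, x \Vdash \Box A) \land J(k) \land \Fin(\top) \to \Fin(A)
\]
Indeed, $\Fin(\top)$ supplies a value of $h$ with a world $y$ and a counter $j$ such that $\lnot J(j)$. From $J(k)$ we get $j > k$. So $x \mathrel{R} y$ by \eqref{eq:mono}, and $y \Vdash A$. Now reason in $\PA$, and take $s, M, x, k$ witnessing $\Once(\Box A)$. The first two conjuncts above are provable in $T$ by $\Sigma_1$-completeness. The third is provable in $\PA$ by Lemma \ref{lem:jump}, and so in $\HA$ by the verifiable form of (A2). The fourth is part of $\varphi$. Hence $\Box_T \Fin(A)$.

For the second, reason in $\PA$ and assume the antecedent. Let $\Lim(M, x, k)$. By Proposition \ref{prop:upper} we have $\Box_\PA \Good(A)$. If $x \mathrel{R} y$ and $y \nVdash A$, then $\Box_\PA \lnot\Lim(M, y, k+1)$, contrary to Lemma \ref{lem:limit}(2). Hence $x \Vdash \Box A$, and $\Once(\Box A)$ holds.
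\end{proof}

\subsection{The truth lemma}

The theory $T$ proves the false sentence $\sigma$. To obtain sound theories we will pass to subtheories which would coincide with $T$ if $\sigma$ were true.

\begin{defi}
A theory $U$ is a \emph{companion} of $T$ if every theorem of $U$ is a theorem of $T$, and $\HA \vdash \sigma \to \forall x\, (\Box_U\, x \leftrightarrow \Box_T\, x)$. A realization $*$ \emph{fits} $T$ if $T \vdash p^* \leftrightarrow \Fin(p)$ for every atom $p$.
\end{defi}

\begin{lem}[Truth Lemma]\label{lem:truth}
If $U$ is a companion of $T$ and $*$ fits $T$, then $T \vdash A^*_U$ if and only if $A \in \Gamma$. In particular, $\Th(U, *) \subseteq \Gamma$.
\end{lem}

\begin{proof}
We first show $T \vdash A^*_U \leftrightarrow \Fin(A)$ by induction on $A$. The connectives are covered by Lemma \ref{lem:lower}(2). For the modality, $T$ proves
\[
  \Box_U A^*_U \leftrightarrow \Box_T A^*_U \leftrightarrow \Box_T \Fin(A) \leftrightarrow \Fin(\Box A)
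\]
The first step uses $T \vdash \sigma$, the second uses the induction hypothesis and (A1), and the third is Lemma \ref{lem:lower}(4).

If $A \in \Gamma$ then $T \vdash \Fin(A)$ by Lemma \ref{lem:lower}(1). Conversely, suppose $T \vdash \Fin(A)$. By Proposition \ref{prop:upper}, some $t$ is a $\PA$-proof of $\Good(A)$. If $A \notin \Gamma$ then the search for $(t, A)$ succeeds, so $h(t+1)$ is active. This contradicts Corollary \ref{cor:idle}.
\end{proof}

\section{Arithmetical completeness}\label{sec:complete}

\subsection{Arbitrary modal theories}

\begin{thm}[Representation]\label{thm:rep}
For a set $\Gamma$ of modal formul\ae{} the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is an r.e.\ modal theory.
\item $\Gamma = \Th(U, *)$ for some theory $U$ and computable realization $*$.
\item $\Gamma = \Th(\HA + \varphi, *)$ for some sentence $\varphi$ and computable realization $*$.
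\end{enumerate}
\end{thm}

\begin{proof}
Only $(1) \Rightarrow (3)$ needs proof. Apply Lemma \ref{lem:truth} with $U = T$ and $p^* = \Fin(p)$.
\end{proof}

In algebraic terms, every recursively presented Heyting algebra with a G\"odel-L\"ob operator embeds in the Lindenbaum algebra of a finite extension of $\HA$, with the operator sent to provability.

\subsection{Provability logics}

\begin{thm}[Arithmetical completeness]\label{thm:complete} \hfill
\begin{enumerate}
\item There is a true sentence $\psi$ such that $\PL(\HA + \psi) = \iGL$.
\item There is a theory $U$ with exactly the axioms of $\HA$ such that $\PL(U) = \iGL$.
\end{enumerate}
In each case a single computable realization makes every non-theorem of $\iGL$ unprovable. Consequently, $\iGL$ is the intersection of the provability logics of all theories.
\end{thm}

\begin{proof}
Carry out the construction of \S\ref{sec:solovay} for $\Gamma = \iGL$, and let $p^* = \Fin(p)$. For (1), let $\psi \defeq \sigma \to \varphi$ and $U \defeq \HA + \psi$. For (2), let $U$ have the presentation `$\sigma$, and $x$ is the code of $\varphi$.' As $\sigma$ is false, $\psi$ is true and the second presentation adds no axioms to $\HA$.

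Both theories are companions of $T$; for the first we use $\HA \vdash \sigma \to \Box_U \sigma$. By Lemma \ref{lem:truth},
\[
  \iGL \subseteq \PL(U) \subseteq \Th(U, *) \subseteq \iGL \qedhere
\]
\end{proof}

By (2) and \eqref{eq:peirce}, the provability logic of $\HA$ depends on its presentation. This has no analogue for sound theories over classical logic, where Solovay's theorem applies to every $\Sigma_1$ presentation.

The same argument handles realizations by $\Sigma_1$ sentences.

\begin{cor}
Let $\Gamma$ be the least modal theory that contains $p \to \Box p$ for every atom $p$. There is a true sentence $\psi$ such that $\Gamma$ is the intersection of $\Th(\HA + \psi, *)$ over all realizations $*$ by $\Sigma_1$ sentences.
\end{cor}

\begin{proof}
Carry out the construction for this $\Gamma$, and let $\psi \defeq \sigma \to \varphi$. Each of the modal theories in question contains $\Gamma$ by (A1). The realization $p^* = \Once(p)$ fits $T$ by Lemma \ref{lem:lower}(3), so Lemma \ref{lem:truth} gives the other inclusion.
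\end{proof}

\subsection{Sound theories}

Say that $\Gamma$ is \emph{represented in} $U$ if $\Gamma = \Th(U, *)$ for a computable realization $*$. Consider the following conditions, which are to hold for all $n \ge 0$ and all $A_1, \dots, A_n$.
\begin{description}
\item[(D)] If $\Box A_1 \lor \dots \lor \Box A_n$ is in $\Gamma$, then some $A_i$ is in $\Gamma$.
\item[(D$'$)] If $\lnot\lnot(\Box A_1 \lor \dots \lor \Box A_n)$ is in $\Gamma$, then some $A_i$ is in $\Gamma$.
\end{description}
Classically both amount to Shavrukov's strong disjunction property.

\begin{thm}\label{thm:sound}
An r.e.\ modal theory $\Gamma$ is represented in
\begin{enumerate}
\item a $\Sigma_1$-sound theory iff it satisfies \textup{(D)};
\item a consistent theory with the numerical existence property iff it is prime and satisfies \textup{(D)};
\item a theory that is true in $\mathbb N$ iff it satisfies \textup{(D$'$)}.
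\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary because $\Box_U \chi$ is true only if $U \vdash \chi$. For (2), recall also that a consistent theory with the numerical existence property is $\Sigma_1$-sound and has the disjunction property.

For sufficiency, construct $T$ from $\Gamma$, and let $*$ be a primitive recursive realization that fits $T$, to be chosen below. By the diagonal lemma there is a theory $U$ with the presentation
\[
  \text{`$x$ is $\sigma \to \varphi$; or $x$ is $A^*_U$ for some $A$, and $\Box_T\, x$.'}
\]
Then $\HA$ proves that every axiom of $U$ is a theorem of $T$, and that $\sigma$ implies $\Box_U \varphi$. So $U$ is a companion of $T$. By Lemma \ref{lem:truth}, its axioms over $\HA$ are $\sigma \to \varphi$ and the $A^*_U$ with $A \in \Gamma$, and $\Th(U, *) = \Gamma$. From now on we drop the subscript $U$.

\smallskip
\textsc{Cases (1) and (2).} Let $p^* \defeq \sigma \to \Fin(p)$. By (D) and the prime filter theorem, there is a prime filter $P$ over $\Gamma$ such that $\Box A \in P$ iff $A \in \Gamma$. In case (2) take $P = \Gamma$. Let $V$ be the set of consequences of $U$ and $\{A^* \mid A \in P\}$. If $B^* \in V$ then $U \vdash (A \to B)^*$ for some $A \in P$, so $B \in P$. Thus $B^* \in V$ iff $B \in P$, and $V$ is consistent.

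By (A4), take a Kripke model $K$ that forces exactly $V$, and add a new root $r$ with domain $\mathbb N$. The root forces a $\Sigma_1$ sentence just if it is true, so it does not force $\sigma$. We claim that $r$ forces $A^*$ iff $A \in P$, by induction on $A$.
\begin{itemize}
\item As $r$ does not force $\sigma$, it forces $p^*$ iff $K$ does, that is, iff $p \in P$.
\item The cases of $\top$, $\bot$, $\land$ and $\lor$ hold because $P$ is a prime filter.
\item The root forces $(A \to B)^*$ iff $K$ does, and $r$ forces $B^*$ if it forces $A^*$. The first condition says $(A \to B) \in P$. By the induction hypothesis it implies the second.
\item The root forces $\Box_U A^*$ iff $U \vdash A^*$, iff $A \in \Gamma$, iff $\Box A \in P$.
\end{itemize}
The root also forces $\HA$. It forces $\sigma \to \varphi$, because $K$ does and $r$ does not force $\sigma$. So $r$ forces $V$, and by persistence it forces no other sentences. It follows that $V$ is $\Sigma_1$-sound and has the numerical existence property. Finally, $V$ contains the theorems of $U$, and in case (2) it contains nothing else.

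\smallskip
\textsc{Case (3).} By (D$'$), the filter over $\Gamma$ generated by $\{\lnot\Box A \mid A \notin \Gamma\}$ omits $\bot$. It is arithmetically definable, so the Lindenbaum construction extends it to a maximal proper filter $P$ that is defined in $\mathbb N$ by some formula $\pi$. Membership in $P$ obeys the classical truth tables, and $\Box A \in P$ iff $A \in \Gamma$. Let
\[
  p^* \defeq \big(\sigma \to \Fin(p)\big) \land \big(\lnot\sigma \to \pi(p)\big)
\]
This fits $T$, because $T \vdash \sigma$. Since $\sigma$ is false, an induction on $A$ shows that $A^*$ is true iff $A \in P$; the modal case is as above. Hence all the axioms of $U$ are true.
\end{proof}

In Shavrukov's theorem a single $\Sigma_1$-sound theory serves for all $\Gamma$. Here the theory has to vary, as it already determines whether atom-free formul\ae{} such as $\Box\bot \lor \lnot\Box\bot$ belong to $\Gamma$.

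\section{Categorical semantics}\label{sec:cats}

By \cite[\S 5]{Kav20}, one obtains a G\"odel-L\"ob category, and hence a model of $\DGL$, from the following data:
\begin{itemize}
\item a cartesian closed category with an endofunctor $F$ that preserves finite products, where we write $m : FX \times FX' \to F(X \times X')$ for the resulting isomorphism;
\item a natural transformation $\delta : F \Rightarrow F^2$ with $\delta_{FX} \circ \delta_X = F\delta_X \circ \delta_X$; and
\item arrows $Y_X : F(X^{FX}) \to FX$ with $Y_X = F\mathsf{ev} \circ m \circ \langle \mathit{id},\, FY_X \circ \delta \rangle$.
\end{itemize}
The G\"odel-L\"ob categories that come from guarded recursion also have arrows $X \to FX$ for all $X$.

\subsection{Provably correct programs}

Fix a theory $U$. We code the closed untyped $\lambda$-terms bijectively by numbers, and write $\code{s}$ for the Church numeral of the code of $s$. The relation $=_\beta$ is $\Sigma_1$. Every primitive recursive function is defined by some term, and distinct numerals are not convertible \cite{Bar84}; both facts are provable in $\HA$.

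\begin{defi}
An object of the category $\mathcal P_U$ is a formula $X(a, b)$ that $U$ proves to be a symmetric and transitive relation on closed terms, invariant under $=_\beta$. For objects $X$ and $X'$ let
\[
  X'^{X}(f, g) \defeq \forall a, b\ \big(X(a, b) \to X'(f a, g b)\big)
\]
An arrow $X \to X'$ is a closed term $f$ with $U \vdash X'^{X}(f, f)$. Two arrows $f$ and $g$ are identified if $U \vdash X'^{X}(f, g)$.
\end{defi}

This is the usual category of partial equivalence relations, carried out inside $U$, and it is cartesian closed for the usual reasons. The terminal object is the total relation. The product $X \times X'$ relates two terms if their first projections are related by $X$ and their second by $X'$. The exponential is $X'^X$.

We interpret the modality as the type of codes of provably correct programs:
\[
  FX(a, b) \defeq \exists s, t\ \big(a =_\beta \code{s} \land b =_\beta \code{t} \land \Box_U X(s, t)\big)
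\]
This is an object by (A1), and because a term converts to at most one numeral.

\begin{prop}\label{prop:glcat}
$\mathcal P_U$ is a G\"odel-L\"ob category.
\end{prop}

\begin{proof}
The second recursion theorem gives a primitive recursive map $s \mapsto s^\dagger$ such that $\HA$ proves $s^\dagger =_\beta s\,\code{s^\dagger}$. Explicitly, $s^\dagger = w\,\code{w}$, where $w = \lambda z.\, s\,(D z)$ and $D$ is a term with $D\,\code{u} =_\beta \code{u\,\code{u}}$ for all $u$. Choose terms that act on numerals as follows:
\[
  Ff : \code{s} \mapsto \code{f s} \qquad
  m : \langle \code{s}, \code{t} \rangle \mapsto \code{\langle s, t \rangle} \qquad
  \delta : \code{s} \mapsto \code{\code{s}} \qquad
  Y : \code{s} \mapsto \code{s^\dagger}
\]
By necessitation and $(\mathsf K)$, both $Ff$ and $m$ are arrows, and $F$ respects equality of arrows. The term $\delta$ is an arrow because $\Box_U X(s, t)$ implies $\Box_U\Box_U X(s, t)$, and hence $\Box_U FX(\code{s}, \code{t})$.

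For $Y$, reason in $U$, and suppose $\Box_U\, X^{FX}(s, t)$. Under $\Box_U$ we then have the implications
\[
  \Box_U X(s^\dagger, t^\dagger)
  \ \Longrightarrow\ FX(\code{s^\dagger}, \code{t^\dagger})
  \ \Longrightarrow\ X(s\,\code{s^\dagger}, t\,\code{t^\dagger})
  \ \Longrightarrow\ X(s^\dagger, t^\dagger)
\]
So $(\mathsf{GL})$ yields $\Box_U X(s^\dagger, t^\dagger)$, as required.

It remains to check the equations. By $\Sigma_1$-completeness, $FX$ is invariant under replacing $\code{s}$ with $\code{s'}$ whenever $s =_\beta s'$. So two arrows into $FX$ are equal if they provably return codes of convertible terms. This gives the functor laws. It also gives the naturality of $\delta$, the equation for $\delta$, and the equation for $Y$, which respectively reduce to
\[
  (Ff)\,\code{s} =_\beta \code{f s}
  \qquad\quad
  \delta\,\code{s} =_\beta \code{\code{s}}
  \qquad\quad
  s\,(Y \code{s}) =_\beta s^\dagger
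\]
Next, $m$ is inverse to $\langle F\pi_1, F\pi_2 \rangle$. One composite is the identity by $\beta$-conversion. The other is the identity because $U$ proves that each element $s$ of a product is related to $\langle \pi_1 s, \pi_2 s \rangle$. Finally, $F\mathbf 1$ relates any two numerals, so any numeral gives an inverse to $F\mathbf 1 \to \mathbf 1$.
\end{proof}

If $U$ is consistent then $\mathcal P_U$ is not a preorder: distinct numerals are distinct global elements of the object $=_\beta$.

\subsection{Completeness}

An assignment of objects to atoms extends to an object $\sem{A}$ for each type $A$ of $\DGL$, that is, for each formula built from atoms by $\land$, $\to$ and $\Box$.

\begin{thm}\label{thm:cat}
Let $U$ be either of the theories of Theorem \ref{thm:complete}. There is an assignment of objects of $\mathcal P_U$ to atoms such that $\sem{A}$ has a global element if and only if $\DGL$ has a closed term of type $A$. In particular, $\mathcal P_U$ does not come from guarded recursion.
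\end{thm}

\begin{proof}
For a sentence $\chi$, let $[\chi]$ be the object that relates any two terms just if $\chi$ holds. It has a global element iff $U \vdash \chi$. We have
\[
  [\chi] \times [\chi'] \cong [\chi \land \chi'] \qquad
  [\chi']^{[\chi]} \cong [\chi \to \chi'] \qquad
  F[\chi] \cong [\Box_U \chi]
\]
In the first two cases the relations are provably equivalent. In the third, a constant function returning a numeral gives mutually inverse arrows. Take the realization $*$ of Theorem \ref{thm:complete}, and assign $[p^*]$ to $p$. Then $\sem{A} \cong [A^*_U]$, so $\sem{A}$ has a global element iff $A \in \iGL$.

The types of closed $\DGL$ terms are the theorems of $\CGL$ \cite[\S 3]{Kav20}, and $\iGL$ is conservative over $\CGL$. Indeed, in the absence of $\lor$ and $\bot$ the proof of Lemma \ref{lem:fmp} works with all filters over $\CGL$ in place of the prime ones, and so refutes each non-theorem of $\CGL$ in a model. This proves the equivalence. As $p \to \Box p$ is not in $\iGL$, there is no arrow $\sem{p} \to F\sem{p}$.
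\end{proof}

\section{Conclusion \& further directions}

We have shown that $\iGL$ is a provability logic in Solovay's sense, and that it is the least one among the extensions of $\HA$. The representation theorem adds that L\"ob's conditions are the only constraint on constructive provability that a modal theory can express. On the side of programs, the dual-context calculus inhabits every type that is inhabited in all the categories $\mathcal P_U$ under all assignments.

Two questions remain. First, Theorem \ref{thm:rep} concerns one realization at a time, so it does not classify the logics of the form $\PL(U)$, in which all realizations are considered together. Second, Theorem \ref{thm:cat} concerns the existence of proofs and not their identity. We do not know which equations between $\DGL$ terms hold in every $\mathcal P_U$.

\begin{thebibliography}{FRW13}

\bibitem[AM18]{AM18}
M.~Ardeshir and M.~Mojtahedi.
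The $\Sigma_1$-provability logic of HA.
\emph{Annals of Pure and Applied Logic}, 169:997--1043, 2018.

\bibitem[Bar84]{Bar84}
H.~P. Barendregt.
\emph{The Lambda Calculus: Its Syntax and Semantics}.
North-Holland, revised edition, 1984.

\bibitem[Bek05]{Bek05}
L.~D. Beklemishev.
Reflection principles and provability algebras in formal arithmetic.
\emph{Russian Mathematical Surveys}, 60:197--268, 2005.

\bibitem[Boo93]{Boo93}
G.~Boolos.
\emph{The Logic of Provability}.
Cambridge University Press, 1993.

\bibitem[Fri78]{Fri78}
H.~Friedman.
Classically and intuitionistically provably recursive functions.
In \emph{Higher Set Theory}, Lecture Notes in Mathematics 669, pages 21--27. Springer, 1978.

\bibitem[FRW13]{FRW13}
S.-D. Friedman, M.~Rathjen, and A.~Weiermann.
Slow consistency.
\emph{Annals of Pure and Applied Logic}, 164:382--393, 2013.

\bibitem[GI21]{GI21}
I.~van der Giessen and R.~Iemhoff.
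Sequent calculi for intuitionistic G\"odel-L\"ob logic.
\emph{Notre Dame Journal of Formal Logic}, 62:221--246, 2021.

\bibitem[Ike26]{Ike26}
Y.~Ikeda.
G\"odel coding on fibrations and geminal categories.
arXiv:2606.01165, 2026.

\bibitem[JV96]{JV96}
D.~de Jongh and A.~Visser.
Embeddings of Heyting algebras.
In \emph{Logic: From Foundations to Applications}, pages 187--213. Oxford University Press, 1996.

\bibitem[Kav17]{Kav17}
G.~A. Kavvos.
\emph{On the Semantics of Intensionality and Intensional Recursion}.
DPhil thesis, University of Oxford, 2017.

\bibitem[Kav20]{Kav20}
G.~A. Kavvos.
Dual-context calculi for modal logic.
\emph{Logical Methods in Computer Science}, 16(3:10), 2020. arXiv:1602.04860.

\bibitem[Lit14]{Lit14}
T.~Litak.
Constructive modalities with provability smack.
In \emph{Leo Esakia on Duality in Modal and Intuitionistic Logics}, pages 187--216. Springer, 2014.

\bibitem[Moj22]{Moj22}
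M.~Mojtahedi.
On provability logic of HA.
arXiv:2206.00445, 2022.

\bibitem[Nak00]{Nak00}
H.~Nakano.
A modality for recursion.
In \emph{Proceedings of LICS 2000}. IEEE, 2000.

\bibitem[Ram23]{Ram23}
S.~Ramesh.
\emph{Introspective Theories and Geminal Categories}.
PhD thesis, University of California, Berkeley, 2023.

\bibitem[Sha93]{Sha93}
V.~Yu. Shavrukov.
Subalgebras of diagonalizable algebras of theories containing arithmetic.
\emph{Dissertationes Mathematicae}, 323, 1993.

\bibitem[Smo73]{Smo73}
C.~Smory\'nski.
Applications of Kripke models.
In A.~S. Troelstra, editor, \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Mathematics 344, pages 324--391. Springer, 1973.

\bibitem[Sol76]{Sol76}
R.~M. Solovay.
Provability interpretations of modal logic.
\emph{Israel Journal of Mathematics}, 25:287--304, 1976.

\bibitem[Urs79]{Urs79}
A.~Ursini.
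A modal calculus analogous to K4W, based on intuitionistic propositional logic.
\emph{Studia Logica}, 38:297--311, 1979.

\bibitem[Vis82]{Vis82}
A.~Visser.
On the completeness principle: a study of provability in Heyting's arithmetic and extensions.
\emph{Annals of Mathematical Logic}, 22:263--295, 1982.

\bibitem[Vis21]{Vis21}
A.~Visser.
The absorption law, or: how to Kreisel a Hilbert-Bernays-L\"ob.
\emph{Archive for Mathematical Logic}, 60:441--468, 2021.

\bibitem[VZ19]{VZ19}
A.~Visser and J.~Zoethout.
Provability logic and the completeness principle.
\emph{Annals of Pure and Applied Logic}, 170:718--753, 2019.

\bibitem[Woo11]{Woo11}
W.~H. Woodin.
A potential subtlety concerning the distinction between determinism and nondeterminism.
In \emph{Infinity: New Research Frontiers}, pages 119--129. Cambridge University Press, 2011.

\bibitem[Zam94]{Zam94}
D.~Zambella.
Shavrukov's theorem on the subalgebras of diagonalizable algebras for theories containing $I\Delta_0 + \exp$.
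\emph{Notre Dame Journal of Formal Logic}, 35:147--157, 1994.

\end{thebibliography}

\end{document}
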